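# Gaussian fluctuations of spectral estimators for high-dimensional regression with non-Gaussian designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the matrix $n^{-1}\sum_i w_ix_ix_i^\intercal$ when the dimension is proportional to $n$ and the bounded, signed weight $w_i$ depends on $x_i$ in an arbitrary way. Its leading eigenvector is the spectral estimator used in phase retrieval and index models. Above the phase transition, we find the fluctuations of the outlying eigenvalues and prove a joint central limit theorem for the largest eigenvalue, the overlap and linear functionals of the leading eigenvector. The design may be correlated and non-Gaussian, with uniformly integrable fourth powers. This answers, in the correlated phase, a question of Lu and Li on the accuracy of their asymptotic formulas. For smooth single-index models with a flat signal, the variance of the largest eigenvalue is universal, while its mean has a skewness correction that vanishes in phase retrieval.

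## 1. Introduction

Weighted sample covariance matrices are a standard tool for finding the directions on which a response depends. Given covariates $x_i\in\mathbb R^p$, responses $y_i$ and a preprocessing function $\mathcal T$, one forms

$$D=\frac1n\sum_{i=1}^n w_ix_ix_i^\intercal,\qquad w_i=\mathcal T(y_i),\tag{1.1}$$

and reports its leading eigenvector. The method goes back to the principal Hessian directions of Li (1992). Since Netrapalli, Jain and Sanghavi (2013) it has been the usual way to start nonconvex algorithms for phase retrieval.

The first-order behaviour of $D$ for $p/n\to c$ has been studied in detail. Lu and Li (2020) found the limits of the top eigenvalue and of the overlap with the signal for isotropic Gaussian designs, and showed that they undergo a phase transition. Mondelli and Montanari (2019) allowed signed weights and optimized the threshold. Liao and Mahoney (2021) gave a deterministic equivalent for a related Hessian model. Zhang, Ji, Venkataramanan and Mondelli (2023, 2026) treated correlated Gaussian and orthogonally invariant designs. Kovačević, Zhang and Mondelli (2025) and Krzakala, Mergny and Piccolo (2026) analysed Gaussian multi-index models.

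Fluctuations are well understood for unweighted spiked covariance matrices. Paul (2007) proved asymptotic normality of the outliers for Gaussian data, and Bai and Yao (2008) did so under four moments. Zhang, Zheng, Pan and Zhong (2022) allowed general spiked eigenvectors. Eigenvector fluctuations were studied by Johnstone and Yang (2018) and Yin and Zhou (2024), among others. Ding and Yang (2021) located the outliers when weights are present but independent of the covariates.

In (1.1), however, the outlier is created by the dependence between $w_i$ and $x_i$, and we know of no second-order result for it. In their concluding section, Lu and Li (2020) ask for the rate of convergence to their limits and for their validity beyond Gaussian designs. Without rotational invariance, one cannot separate $x_i$ into a part that determines $w_i$ and a part independent of it.

This paper gives the second-order theory above the transition, without assuming a model for the response. We first prove a central limit theorem (CLT) for bilinear forms of the resolvent of $D$, with explicit mean and covariance. From it we obtain the limiting laws of simple and multiple outliers and of the leading eigenvector. In the setting of Lu and Li, this gives the joint Gaussian law of both errors at scale $n^{-1/2}$. We also determine the effect of a non-Gaussian design on the eigenvalue at this scale. The critical and subcritical regimes are not considered.

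Several ideas in the proof are borrowed. Reducing outliers to bilinear forms and applying a martingale CLT follows Bai and Yao (2008) and Zhang, Zheng, Pan and Zhong (2022). Adding samples one at a time along a deterministic path was used by Cheng and Montanari (2024). Lemma 3.2 adapts the barrier method of Batson, Spielman and Srivastava (2012), as developed by Srivastava and Vershynin (2013) and Chafaï and Tikhomirov (2018). Lemma 3.3 uses independent copies in the manner of Diaconis and Freedman (1984).

Section 2 states the results and Sections 3–5 prove them. Three auxiliary lemmas are proved in the Appendix.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_4$ for the $\ell_4$ norm. All objects may depend on $n$, except the positive constants $C$ and $\delta$, whose values may change. A *test vector* is a deterministic real vector of bounded norm. We write $\xi_n\simeq\xi_n'$ if the bounded Lipschitz distance between the two laws tends to zero.

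## 2. The main results

Let $(x_i,w_i)$, $i\le n$, be independent copies of $(x,w)$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $D$.

**Assumption 1.** We have $x=\Gamma q$, where the coordinates of $q$ are independent with mean $0$ and variance $1$, and
$$\lim_{t\to\infty}\ \sup_{n,j}Eq_j^4I(|q_j|>t)=0.$$

**Assumption 2.** We have $c_n=p/n\to c\in(0,\infty)$. The matrix $\Gamma$ is deterministic and $p\times p$, and $\Sigma=\Gamma\Gamma^\intercal$ and $\Sigma^{-1}$ have bounded spectral norms.

**Assumption 3.** The weight satisfies $|w|\le C$. Its dependence on $x$ is unrestricted.

### 2.1 Limiting laws for bilinear forms

For a number $g$ and a deterministic symmetric matrix $T$, set
$$\phi=\frac{w}{1-gw},\qquad R_g=E(\phi xx^\intercal),\qquad M=(T-R_g)^{-1},$$
$$d=\sqrt n\Big(\frac1n\operatorname{tr}\Sigma M-g\Big),\qquad \tau=\frac1n\operatorname{tr}(\Sigma M)^2,\qquad \kappa=\tau E\phi^2 .$$
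We call the real pair $(T,g)$ *regular* if
$$gw\le1-\delta\ \text{ a.s.},\qquad \delta I\preceq T-R_g\preceq CI,\qquad |d|\le C,\qquad \kappa\le1-\delta .$$
Thus $g$ is an approximate and stable solution of $g=n^{-1}\operatorname{tr}\Sigma M$. For test vectors $a,b$, define
$$X_a=a^\intercal Mx,\qquad \rho_{ab}=E(\phi^2X_aX_b),\qquad \chi_{ab}=X_aX_b+\frac{\tau\rho_{ab}}{1-\kappa},\qquad \varepsilon=\frac{x^\intercal Mx-\operatorname{tr}\Sigma M}{\sqrt n}.$$
Primes refer to a second regular pair, and stars to mixed quantities:
$$m^*=E\phi\phi',\qquad \tau^*=\frac1n\operatorname{tr}\Sigma M\Sigma M',\qquad \kappa^*=m^*\tau^*,\qquad \rho^*_{aa'}=E(\phi\phi'X_aX'_{a'}).$$
By the Cauchy–Schwarz inequality, $|\kappa^*|\le1-\delta$.

**Theorem 2.1.** *Let Assumptions 1–3 hold and let $(T,g)$ be regular. There is a constant $\eta>0$ with $P(T-D\succeq\eta I)\to1$. Put*
$$Y(a,b)=\sqrt n\,a^\intercal\{(T-D)^{-1}-M\}b .$$
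*Any fixed number of these variables, with possibly different regular pairs and test vectors, satisfy $Y\simeq\mathcal Y$ jointly. Here $\mathcal Y$ is Gaussian with*
$$E\mathcal Y(a,b)=\frac{\rho_{ab}\,d}{1-\kappa}+E(\phi^2\varepsilon\chi_{ab}),\tag{2.1}$$
$$\operatorname{Cov}\{\mathcal Y(a,b),\mathcal Y'(a',b')\}=\operatorname{Cov}(\phi\chi_{ab},\phi'\chi'_{a'b'})+\frac{\tau^*}{1-\kappa^*}\big(\rho^*_{aa'}\rho^*_{bb'}+\rho^*_{ab'}\rho^*_{ba'}\big).\tag{2.2}$$

**Remark 1.** The last term of (2.1) comes from the correlation between the weight and the quadratic form $x^\intercal Mx$. It is negligible for constant weights, but can be of order one; see Corollary 2.6.

### 2.2 Limiting laws for outlying eigenvalues

Let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of $R_g$, with orthonormal eigenvectors $u_j$. The next assumption says that $\theta$ is an outlier above the transition.

**Assumption 4.** There are real numbers $g,\theta$ and fixed integers $\ell\ge0$, $r\ge1$ such that
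$$\nu_\ell\ge\theta+\delta\ \ (\text{if }\ell\ge1),\qquad \nu_{\ell+1}=\cdots=\nu_{\ell+r}=\theta,\qquad \nu_{\ell+r+1}\le\theta-\delta .$$
Moreover, $(\theta I+WW^\intercal,g)$ is regular, where $W$ has columns $(\nu_j-\theta+1)^{1/2}u_j$, $j\le\ell+r$.

For this pair, $M$ is the identity on the range of $W$ and equals $(\theta I-R_g)^{-1}$ on its orthogonal complement. Put $U=(u_{\ell+1},\dots,u_{\ell+r})$ and
$$Q=E(\phi^2xx^\intercal),\qquad J=I_r+\frac{\operatorname{tr}\Sigma M^2}{n-\operatorname{tr}\Sigma MQM}\,U^\intercal QU .\tag{2.3}$$
We begin with a simple outlier.

**Theorem 2.2.** *Let Assumptions 1–4 hold with $r=1$. Write $u=u_{\ell+1}$, $\alpha=1/J$ and $\rho=\rho_{uu}$. Then*
$$\sqrt n(\lambda_{\ell+1}-\theta)\simeq N\big(\alpha E\mathcal Y(u,u),\ \sigma^2\big),$$
*where*
$$\sigma^2=\alpha^2\operatorname{Var}\Big[\phi\Big\{(u^\intercal x)^2+\frac{\tau\rho}{1-\kappa}\Big\}\Big]+\frac{2\alpha^2\tau\rho^2}{1-\kappa}.$$

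**Remark 2.** Take $w\equiv1$ and a population spike $L$ with right singular vector $v$ of $\Gamma$. Then
$$\sigma^2=L^2\Big\{2(1-\kappa)+(1-\kappa)^2\sum_j(Eq_j^4-3)v_j^4\Big\}+o(1),$$
in agreement with Zhang, Zheng, Pan and Zhong (2022).

Multiple outliers occur, for example, in symmetric multi-index models.

**Theorem 2.3.** *Under Assumptions 1–4,*
$$\big(\sqrt n(\lambda_{\ell+j}-\theta)\big)_{j\le r}\simeq\big(\lambda_j(J^{-1/2}\mathcal Y_UJ^{-1/2})\big)_{j\le r},$$
*where $\mathcal Y_U=(\mathcal Y(u_{\ell+i},u_{\ell+j}))_{i,j\le r}$ and eigenvalues are in decreasing order.*

### 2.3 Limiting laws for the leading eigenvector

Under Assumption 4, let $T(z)=zI+WW^\intercal$. Section 4 shows that
$$g(z)=\frac1n\operatorname{tr}\Sigma\{T(z)-R_{g(z)}\}^{-1}-\frac d{\sqrt n},\qquad g(\theta)=g,\tag{2.4}$$
defines an analytic function on a disc of fixed radius about $\theta$, and that the pairs $(T(z),g(z))$ are regular for real $z$ in it. Write $M(z)$ and $\mathcal Y_z$ for the corresponding objects, and use a dot for $\partial/\partial z$.

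For $\ell=0$, $r=1$ and $u=u_1$, define
$$f_a(z)=a^\intercal M(z)u,\qquad \Lambda(z)=-\mathcal Y_z(u,u)/\dot f_u(z).$$
The Gaussian process $\Lambda$ has analytic mean and covariance, given by (2.1)–(2.2). In particular it has a mean square derivative.

**Theorem 2.4.** *Let Assumptions 1–4 hold with $\ell=0$ and $r=1$. Let $\hat u$ be the leading unit eigenvector of $D$, with $u^\intercal\hat u\ge0$. For every test vector $a\perp u$,*
$$\sqrt n\Big(\lambda_1-\theta,\ \frac{(u^\intercal\hat u)^2}{\alpha}-1,\ \frac{a^\intercal\hat u}{\sqrt\alpha}\Big)\simeq\Big(\Lambda(\theta),\ \dot\Lambda(\theta),\ \mathcal Y_\theta(a,u)+\dot f_a(\theta)\Lambda(\theta)\Big).$$
*The same holds jointly for any fixed number of such vectors $a$.*

**Remark 3.** Every test vector is a multiple of $u$ plus a vector orthogonal to $u$. The theorem therefore covers all linear functionals of $\hat u$, including its overlap with a signal that differs from $u$, as happens for correlated designs.

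### 2.4 Single-index models

Let $\Gamma=I$ and $w=h(\beta^\intercal x,\varsigma)$. Here $\beta$ is a deterministic unit vector, $h$ is a fixed bounded measurable function, and the noise $\varsigma$ has a fixed law and is independent of $x$. With $Z\sim N(0,1)$ independent of $\varsigma$, put
$$\varphi_g=\frac{h(Z,\varsigma)}{1-gh(Z,\varsigma)},\qquad \psi(g)=\frac{c_n}g+E\varphi_g,\qquad \nu(g)=E(\varphi_gZ^2),\qquad \alpha(g)=\frac{\psi'(g)}{\psi'(g)-\nu'(g)}.$$

**Assumption 5.** The equation $\psi(g)=\nu(g)$ has a solution $g\in[\delta,1/\delta]$ with $g\sup h\le1-\delta$ and $g^2E\varphi_g^2\le(1-\delta)c_n$.

In the variable $1/g$, this describes the correlated phase in Theorem 1 of Lu and Li (2020), whose limits are $\nu(g)$ and $\alpha(g)$. Define $\mathcal I_g=\varphi_g\{\alpha(g)Z^2+1-\alpha(g)\}$ and
$$K(g_1,g_2)=\operatorname{Cov}(\mathcal I_{g_1},\mathcal I_{g_2})+\frac{2g_1g_2\,\alpha(g_1)\alpha(g_2)\{E(\varphi_{g_1}\varphi_{g_2}Z^2)\}^2}{c_n-g_1g_2E(\varphi_{g_1}\varphi_{g_2})}.$$
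On the diagonal, with $\alpha=\alpha(g)$, this simplifies to
$$K(g,g)=\operatorname{Var}\mathcal I_g+2\alpha(1-\alpha)E(\varphi_g^2Z^2).$$

**Corollary 2.5.** *Let $x\sim N(0,I)$ and let Assumptions 2 and 5 hold. Then*
$$\sqrt n\begin{pmatrix}\lambda_1-\nu(g)\\ (\beta^\intercal\hat u)^2-\alpha(g)\end{pmatrix}\simeq N\left(0,\begin{pmatrix}K&k\,\partial_2K\\ k\,\partial_2K&k^2\,\partial_1\partial_2K\end{pmatrix}\right),$$
*where $k=\alpha(g)/\psi'(g)$, and $K$ and its derivatives are evaluated at $(g,g)$.*

**Corollary 2.6.** *Let Assumptions 2 and 5 hold. Let the coordinates of $x$ be i.i.d. with a fixed law having mean $0$, variance $1$, third moment $\mu_3$ and finite sixth moment. Suppose that $\|\beta\|_\infty\le Cn^{-1/2}$ and that $h$ has four continuous, uniformly bounded derivatives in its first argument. Put*
$$b_1=\mu_3n^{-1/2}\sum_j\beta_j,\qquad b_3=\mu_3n^{1/2}\sum_j\beta_j^3 .$$
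*Then $\sqrt n\{\lambda_1-\nu(g)\}\simeq N(\mu,K(g,g))$, where*
$$\mu=\frac{b_3}6E\{\mathcal I_g(Z^3-3Z)\}+\frac{b_1}{c_n}E\big[Z\varphi_g\{1-\alpha(g)+g\mathcal I_g\}\big].$$

**Remark 4.** The variance does not depend on the law of the design. The shift $\mu$ vanishes if $\mu_3=0$, as for Rademacher designs. It also vanishes if $h$ is even in its first argument, as in phase retrieval.

## 3. Proof of Theorem 2.1

The substitution $(x,T,a)\mapsto(\Gamma^{-1}x,\Gamma^{-1}T\Gamma^{-\intercal},\Gamma^{-1}a)$ preserves regularity and both sides of (2.1)–(2.2). We therefore take $\Gamma=I$ in this section and in the Appendix. Let $E_k$ denote conditional expectation given the first $k$ observations, and put $D_k=n^{-1}\sum_{i\le k}w_ix_ix_i^\intercal$.

We first collect the tools. For adapted random vectors $\zeta_k$ we use three standard facts.

1. If the $\|\zeta_k\|$ are uniformly integrable, then $\max_k\|n^{-1}\sum_{j\le k}(\zeta_j-E_{j-1}\zeta_j)\|\to0$ in $L^1$. This follows from truncation and Doob's inequality.
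2. Suppose that the dimension is fixed, the $\|\zeta_k\|^2$ are uniformly integrable, and the average conditional covariance equals $\mathcal C_n+o_P(1)$ with $\mathcal C_n$ deterministic. Then $n^{-1/2}\sum_k(\zeta_k-E_{k-1}\zeta_k)\simeq N(0,\mathcal C_n)$. This is Theorem 35.12 of Billingsley (1995), applied along subsequences.
3. Martingale differences in $\mathbb R^p$ satisfy $E\|\sum_k\zeta_k\|_4^2\le3\sum_kE\|\zeta_k\|_4^2$. This follows by iterating Nemirovski's inequality $\|y+z\|_4^2\le\|y\|_4^2+z^\intercal\nabla\|y\|_4^2+3\|z\|_4^2$ (Dümbgen et al., 2010).

**Lemma 3.1.** *The variables $|x^\intercal Ax-\operatorname{tr}A|^2$, $\|A\|_F\le1$, are uniformly integrable over $A$ and $n$. Hence so are $(a^\intercal x)^4$, $\|a\|\le1$. For fixed $L,\epsilon>0$ and bounded $F=F(x,w)$,*
$$\sup_{\|A\|_F^2\le Ln}P(|x^\intercal Ax-\operatorname{tr}A|>\epsilon n)=o(n^{-1}),\qquad \|E(Fxx^\intercal)-(EF)I\|_F\le C.\tag{3.1}$$

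**Lemma 3.2.** *Let $A_0$ and $g$ be deterministic, with $\delta I\preceq A_0\preceq CI$, $n^{-1}\operatorname{tr}A_0^{-1}+\delta\le g\le C$ and $gw\le1-\delta$. For each fixed $\epsilon>0$, with probability tending to one,*
$$A_0+\frac kn(R_g+\epsilon I)-D_k\succ0\qquad\text{for all }0\le k\le n .$$

**Lemma 3.3.** *Let $\Omega=(\xi_1,\dots,\xi_L,B)$ be independent of $(x,w)$, with $L$ fixed, $\|\xi_l\|\le C$, $B$ symmetric and $\|B\|\le Cn^{-1/2}$. Let $\tilde\Omega$ be an independent copy. Suppose that*
$$\|\xi_l\|_4,\qquad \sum_iB_{ii}^2,\qquad \xi_l^\intercal\tilde\xi_{l'},\qquad \operatorname{tr}B\tilde B$$
*all tend to zero in probability. Let $F=F(x,w)$ be a tight sequence of random vectors of fixed dimension. Then, conditionally on $\Omega$ and in probability,*
$$\big(F,\ (\xi_l^\intercal x)_{l\le L},\ x^\intercal Bx-\operatorname{tr}B\big)\simeq(F,S,S_0),$$
*where $F$, $S\sim N(0,(\xi_l^\intercal\xi_{l'})_{l,l'})$ and $S_0\sim N(0,2\|B\|_F^2)$ are independent.*

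**Interpolation.** Write $R=R_g$, $T_k=T-(1-k/n)R$, and
$$G_k=(T_k-D_k)^{-1},\qquad H_k=(T_k-D_{k-1})^{-1}.$$
Thus $G_0=M$ and $G_n=(T-D)^{-1}$, and $H_k$ is predictable. We claim that, for some $\eta>0$, the event
$$\mathcal E=\{T_k-D_k\succeq\eta I\text{ for }0\le k\le n,\ \ \max_k\|x_k\|^2\le2p\}$$
has probability tending to one.

Since $\partial_g\phi=\phi^2$, the map $g\mapsto R_g$ is increasing with derivative $Q=E(\phi^2xx^\intercal)$. By (3.1), $n^{-1}\operatorname{tr}MQM=\kappa+O(n^{-1/2})$. For $A_0=T-R_{g+t}-2\eta I$ we therefore have
$$n^{-1}\operatorname{tr}A_0^{-1}=g+\kappa t+O(t^2+\eta+n^{-1/2}).$$
This is at most $g+t-\delta t/2$ if we first fix a small $t>0$ and then a smaller $\eta$. Lemma 3.2 applied to $(A_0,g+t)$ with $\epsilon=\eta$, together with $R_{g+t}\succeq R$, gives the first condition in $\mathcal E$. The second follows from (3.1). This proves the claim and the first assertion of the theorem.

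On $\mathcal E$, all $G_k$ and $H_k$ have norm at most $4/\eta$. Whenever one of them is undefined or has larger norm, we replace it by $M$. They are then always bounded, keep their measurability, and are unchanged on $\mathcal E$. Put
$$\gamma_k=\frac{w_k}{1-w_kx_k^\intercal H_kx_k/n},\qquad \Delta_k=\sqrt n\Big(\frac{\operatorname{tr}H_k}n-g\Big),\qquad \varepsilon_k=\frac{x_k^\intercal H_kx_k-\operatorname{tr}H_k}{\sqrt n}.$$
On $\mathcal E$, the Sherman–Morrison formula gives $G_k=H_k+n^{-1}\gamma_kH_kx_kx_k^\intercal H_k$ and $\gamma_k=w_k+w_k^2x_k^\intercal G_kx_k/n$. Hence $|\gamma_k|\le C$. We also have $G_{k-1}=H_k+n^{-1}H_kRH_k+O(n^{-2})$ and
$$\gamma_k-\phi_k=n^{-1/2}\gamma_k\phi_k(\Delta_k+\varepsilon_k).\tag{3.2}$$
Consequently, on $\mathcal E$ and in spectral norm,
$$G_k-G_{k-1}=\frac1nH_k(\phi_kx_kx_k^\intercal-R)H_k+\frac{\gamma_k\phi_k(\Delta_k+\varepsilon_k)}{n^{3/2}}H_kx_kx_k^\intercal H_k+O(n^{-2}).\tag{3.3}$$
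The first term is a martingale difference.

**First-order bounds.** Let $v_k=x_k^\intercal H_k^2x_k/n$, $V_k^a=a^\intercal H_kx_k$ and $\xi_k^a=(H_k-M)a$. By Lemma 3.1, the variables $|v_k|^2$, $|\varepsilon_k|^2$ and $|V_k^a|^4$ are uniformly integrable, also conditionally on the past. Taking traces in (3.3) gives, on $\mathcal E$,
$$\Delta_k=d+\frac1{\sqrt n}\sum_{j<k}\{\phi_jv_j-E_{j-1}(\phi_jv_j)\}+\frac1n\sum_{j<k}\gamma_j\phi_j(\Delta_j+\varepsilon_j)v_j+O(n^{-1/2}).\tag{3.4}$$
Since $|v_j|\le C$ on $\mathcal E$, the inequalities of Gronwall and Doob yield
$$E\big(I_{\mathcal E}\max_k|\Delta_k|^2\big)\le C.\tag{3.5}$$

Let $a_j,b_j$ be bounded predictable vectors. Apply Doob's inequality to the first term of (3.3), and Hölder's inequality with exponents $(2,4,4)$ to the second. This gives
$$E\Big\{I_{\mathcal E}\max_k\Big|\sum_{j\le k}a_j^\intercal(G_j-G_{j-1})b_j\Big|\Big\}\le Cn^{-1/2}.\tag{3.6}$$

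Next apply (3.3) to a test vector $a$, and note that $E_{j-1}\|H_jx_j\|_4^4\le Cn$. The martingale increments have mean squared $\ell_4$ norm $O(n^{-3/2})$. On $\mathcal E$, the remaining increments have mean $\ell_4$ norm $O(n^{-5/4})$, again by Hölder's inequality. Fact 3 gives
$$\max_kE\big(I_{\mathcal E}\|\xi_k^a\|_4\big)\le Cn^{-1/4}.\tag{3.7}$$

For later use, consider complex symmetric $\tilde T$ and complex $\tilde g$ within a small fixed distance of $(T,g)$, with $|\tilde d|\le C$. Their interpolating matrices differ from $T_k-D_k$ by at most $\eta/2$ in norm. Hence the proof of (3.2)–(3.6) applies to them without change, *on the same event $\mathcal E$ and with uniform constants*.

**Products of two resolvents.** Take two regular pairs and intersect their events $\mathcal E$. Write $A_k\approx B_k$ if $\max_kE|A_k-B_k|\to0$. In this step, convergence is uniform over test vectors of a given norm. By (3.6) and boundedness, $b^\intercal\xi_k^a\approx0$. Set
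$$t_k=n^{-1}\operatorname{tr}H_kH_k',\qquad P_k=(\xi_k^a)^\intercal\xi_k'^{\,a'},\qquad Q^*=E(\phi\phi'xx^\intercal).$$

Apply the discrete product rule to $a^\intercal(G_k-M)(G_k'-M')a'$, which equals $P_k+O(n^{-1})$ on $\mathcal E$. The two sums that contain one increment are negligible by (3.6). Since
$$(G_j-G_{j-1})a=n^{-1}\gamma_jV_j^aH_jx_j+O(n^{-1}),$$
the sum that contains two increments is, up to a negligible error,
$$\frac1n\sum_{j\le k}\gamma_j\gamma_j'V_j^aV_j'^{\,a'}\,\frac{x_j^\intercal H_jH_j'x_j}{n}.$$
By (3.2), (3.5) and Lemma 3.1, we may replace $\gamma_j\gamma_j'$ by $\phi_j\phi_j'$ and the last factor by $t_j$. Fact 1 then gives
$$P_k\approx\frac1n\sum_{j\le k}t_j\,a^\intercal H_jQ^*H_j'a'.\tag{3.8}$$

By (3.1), $Q^*=m^*I+\Theta$ with $\|\Theta\|_F\le C$. Expanding in an eigenbasis of $\Theta$ and using $b^\intercal\xi_k^a\approx0$ shows that $\|\Theta\xi_k^a\|^2\approx0$. Therefore
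$$a^\intercal H_kQ^*H_k'a'\approx\rho^*_{aa'}+m^*P_k.\tag{3.9}$$
Summing (3.8) over $a=a'=e_i$ and dividing by $n$ gives
$$t_k\approx\tau^*+\frac{m^*}n\sum_{j\le k}t_j^2 .$$

Let $\omega_k^*=(1-\kappa^*k/n)^{-1}$. Up to $O(n^{-1})$, the sequence $\tau^*\omega_k^*$ solves this equation, and $\rho^*_{aa'}\tau^*\omega^*_kk/n$ solves (3.8)–(3.9). All quantities are bounded, so Gronwall's inequality yields
$$t_k\approx\tau^*\omega_k^*,\qquad P_k\approx\rho^*_{aa'}\tau^*\omega_k^*\,k/n,\qquad a^\intercal H_kQ^*H_k'a'\approx\rho^*_{aa'}\omega_k^*.\tag{3.10}$$
When the two pairs coincide, we write $\omega_k=\omega_k^*$ and $s_k^{ab}=\rho_{ab}\tau\omega_kk/n$.

**Conditional moments.** Fix any sequence $k=k_n$. We apply Lemma 3.3 to finitely many of the vectors $\xi_k^a$, possibly from different pairs, and to $B=n^{-1/2}(H_k-M)$. Its first hypothesis is (3.7). The other three follow from $b^\intercal\xi_k^a\approx0$, after conditioning on the independent copy and summing over a basis where needed. Now
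$$V_k^a=X_a(x_k)+(\xi_k^a)^\intercal x_k,\qquad \varepsilon_k=\varepsilon(x_k)+x_k^\intercal Bx_k-\operatorname{tr}B .$$
So, given the past, $(w_k,V_k^a,\varepsilon_k)$ is asymptotically distributed as $(w,X_a+S_a,\varepsilon+S_0)$. The Gaussian family $(S_a)$, the Gaussian variable $S_0$ and $(x,w)$ are independent, and the covariance of $(S_a)$ is given by the middle formula of (3.10).

By uniform integrability, this approximation extends to the moments used below. Since $k_n$ was arbitrary, it holds in the sense of $\approx$. In particular, with $\mu_0=E(\phi^2\varepsilon)$,
$$E_{k-1}(\phi_k^2\varepsilon_k)\approx\mu_0,\qquad E_{k-1}(\phi_k^2\varepsilon_kV_k^aV_k^b)\approx E(\phi^2\varepsilon X_aX_b)+s_k^{ab}\mu_0 .\tag{3.11}$$

**The drift terms.** By (3.1), (3.2) and (3.5), $\max_k|\gamma_k-\phi_k|=o_P(1)$. By (3.10) and Lemma 3.1, $\max_kE|v_k-\tau\omega_k|^2\to0$. We may thus replace $\gamma_j$ by $\phi_j$ and $v_j$ by $\tau\omega_j$ in (3.4).

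Fact 1 lets us replace the summands of the last sum in (3.4) by their conditional means. For the terms containing $\Delta_j$, we first insert the predictable indicator $I(|\Delta_j|\le L)$, and let $L\to\infty$ using (3.5). Define
$$\Pi_k=d+\tau\sum_{j\le k}\Big(\frac{\phi_j-E\phi}{\sqrt n}+\frac{\mu_0}n\Big).$$
We obtain, uniformly in $k$,
$$\Delta_k=d+\sum_{j<k}\omega_j(\Pi_j-\Pi_{j-1})+\frac\kappa n\sum_{j<k}\omega_j\Delta_j+o_P(1).$$
Because $\omega_j-\omega_{j-1}=\kappa\omega_j\omega_{j-1}/n$, the sequence $\omega_{k-1}\Pi_{k-1}$ solves this equation without the error term. Gronwall's inequality gives
$$\max_k|\Delta_k-\omega_{k-1}\Pi_{k-1}|=o_P(1).$$
Since $\omega_k\omega_{k-1}=k\omega_k-(k-1)\omega_{k-1}$, summation by parts yields
$$\frac{\rho_{ab}}n\sum_k\omega_k\Delta_k=\frac{\rho_{ab}d}{1-\kappa}+\sum_k\Big(\frac{\tau\rho_{ab}}{1-\kappa}-s_k^{ab}\Big)\Big(\frac{\phi_k-E\phi}{\sqrt n}+\frac{\mu_0}n\Big)+o_P(1).\tag{3.12}$$

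Now sum (3.3) between $a$ and $b$, and make the same replacements. By (3.10) and (3.11),
$$\begin{aligned}Y(a,b)={}&\frac1{\sqrt n}\sum_k\{\phi_kV_k^aV_k^b-E_{k-1}(\phi_kV_k^aV_k^b)\}+\frac{\rho_{ab}}n\sum_k\omega_k\Delta_k\\&+E(\phi^2\varepsilon X_aX_b)+\frac{\mu_0}n\sum_ks_k^{ab}+o_P(1).\end{aligned}$$
After inserting (3.12), the terms $\mu_0s_k^{ab}$ cancel. We arrive at
$$Y(a,b)=\frac{\rho_{ab}d}{1-\kappa}+E(\phi^2\varepsilon\chi_{ab})+\frac1{\sqrt n}\sum_k(\zeta_k-E_{k-1}\zeta_k)+o_P(1),\tag{3.13}$$
where
$$\zeta_k=\phi_k\Big(V_k^aV_k^b+\frac{\tau\rho_{ab}}{1-\kappa}-s_k^{ab}\Big).$$

**The martingale term.** The variables $\zeta_k^2$ are uniformly integrable. Given the past, $\zeta_k$ is asymptotically distributed as
$$\phi\chi_{ab}+\phi(X_aS_b+X_bS_a)+\phi(S_aS_b-s_k^{ab}),$$
jointly for all pairs and test vectors. The three terms lie in Wiener chaoses of orders $0$, $1$ and $2$ in $S$, so terms of different orders are uncorrelated. With $t=k/n$, Wick's formula and (3.10) give
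$$\operatorname{Cov}_{k-1}(\zeta_k,\zeta_k')\approx\operatorname{Cov}(\phi\chi_{ab},\phi'\chi'_{a'b'})+\tau^*\big(\rho^*_{aa'}\rho^*_{bb'}+\rho^*_{ab'}\rho^*_{ba'}\big)\Big\{\frac{2t}{1-\kappa^*t}+\frac{\kappa^*t^2}{(1-\kappa^*t)^2}\Big\}.$$
The expression in braces is the derivative of $t^2/(1-\kappa^*t)$, so its integral over $[0,1]$ is $1/(1-\kappa^*)$. Averaging over $k$ gives (2.2). Fact 2 and (3.13) complete the proof. ∎

## 4. Proof of Theorems 2.2–2.4

The right side of (2.4), as a function of $z$ and the unknown, is analytic and bounded on a fixed complex neighbourhood of $(\theta,g)$. At that point its derivative in the unknown is
$$n^{-1}\operatorname{tr}\Sigma MQM=\kappa+O(n^{-1/2}),$$
which lies in $[0,1-\delta/2]$. The contraction principle gives an analytic solution $g(z)$ on a disc of fixed radius, real for real $z$. After shrinking the disc, these real pairs are regular by continuity.

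At $z=\theta$, differentiation gives
$$\dot M=-M(I-\dot gQ)M,\qquad \dot g=-\frac{\operatorname{tr}\Sigma M^2}{n-\operatorname{tr}\Sigma MQM}.$$
Since $MU=U$, we have $-U^\intercal\dot MU=J$, and $I\preceq J\preceq CI$.

Let $G(z)=\{T(z)-D\}^{-1}$ and $Y_z(a,b)=\sqrt n\,a^\intercal\{G(z)-M(z)\}b$. On $\mathcal E$, the function $Y_z(a,b)$ is analytic in the disc. The complex version of (3.6) gives $E\{I_{\mathcal E}|Y_z(a,b)|\}\le C$ there. By Cauchy's formula, on a smaller disc,
$$\sup_z\big(|Y_z|+|\dot Y_z|+|\ddot Y_z|\big)=O_P(1).\tag{4.1}$$

**Proof of Theorems 2.2 and 2.3.** For real $z$ near $\theta$ we have $G(z)\succ0$ on $\mathcal E$, and $zI-D=G(z)^{-1}-WW^\intercal$. By Sylvester's law of inertia,
$$\lambda_{\ell+j}>z\iff\lambda_{\ell+j}\{W^\intercal G(z)W\}>1,\qquad 1\le j\le r .$$
The matrix $W^\intercal M(\theta)W$ is diagonal. Its first $\ell$ entries are at least $1+\delta$, and the others equal $1$.

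Let $Y_U=(Y_\theta(u_{\ell+i},u_{\ell+j}))_{i,j\le r}$ and $z=\theta+t/\sqrt n$. By (4.1) and first-order perturbation theory, uniformly for bounded $t$,
$$\lambda_{\ell+j}\{W^\intercal G(z)W\}=1+n^{-1/2}\lambda_j(Y_U-tJ)+O_P(n^{-1}).$$
The function $t\mapsto\lambda_j(Y_U-tJ)$ decreases at rate at least one. It vanishes at $t=\lambda_j(J^{-1/2}Y_UJ^{-1/2})$, which is $O_P(1)$. Hence
$$\sqrt n(\lambda_{\ell+j}-\theta)=\lambda_j(J^{-1/2}Y_UJ^{-1/2})+o_P(1).\tag{4.2}$$
Theorem 2.1 now gives Theorem 2.3. The case $r=1$, in which $X_u=u^\intercal x$, is Theorem 2.2. ∎

**Proof of Theorem 2.4.** Here $W=u$ and $\dot f_u(\theta)=-1/\alpha$. The eigenvalue equation can be written as $\hat u=(u^\intercal\hat u)G(\lambda_1)u$. Since $\dot G=-G^2$,
$$(u^\intercal\hat u)^{-2}=-u^\intercal\dot G(\lambda_1)u,\qquad a^\intercal\hat u=(u^\intercal\hat u)\,a^\intercal G(\lambda_1)u .$$
Expand at $\theta$, using (4.1), (4.2) and $f_a(\theta)=a^\intercal u=0$. With $Y=Y_\theta(u,u)$ and $\dot Y=\dot Y_\theta(u,u)$, we obtain
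$$\sqrt n(\lambda_1-\theta)=\alpha Y+o_P(1),$$
$$\sqrt n\{(u^\intercal\hat u)^2/\alpha-1\}=\alpha\dot Y+\alpha^2\ddot f_u(\theta)Y+o_P(1),$$
$$\sqrt{n/\alpha}\;a^\intercal\hat u=Y_\theta(a,u)+\dot f_a(\theta)\,\alpha Y+o_P(1).$$
The leading terms in the first two lines are the value and the derivative at $\theta$ of $-Y_z(u,u)/\dot f_u(z)$.

It remains to include $\dot Y$ in the Gaussian approximation. By (4.1), it differs from the difference quotient with a fixed real step $t$ by $|t|\,O_P(1)$. The mean and covariance of $\mathcal Y_z$ extend to bounded analytic functions on fixed complex neighbourhoods. So the corresponding error for $\mathcal Y$ is $O(|t|)$ in $L^2$. Apply Theorem 2.1 jointly at $\theta$ and $\theta+t$, and let $t\to0$. ∎

## 5. Proof of Corollaries 2.5 and 2.6

Write $\rho=E(\varphi_g^2Z^2)$ and $\varpi=g^2/(c_n-g^2E\varphi_g^2)$. Then $\nu'(g)=\rho$ and $\psi'(g)=-1/\varpi$. Hence, for all $g$ near the solution,
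$$\rho\varpi=\{1-\alpha(g)\}/\alpha(g).\tag{5.1}$$

**Proof of Corollary 2.5.** For Gaussian $x$,
$$R_g=(E\varphi_g)(I-\beta\beta^\intercal)+\nu(g)\beta\beta^\intercal .$$
At the solution, its top eigenvalue is $\theta=\nu(g)$, with eigenvector $u=\beta$ and gap $c_n/g$. Moreover, $d=O(n^{-1/2})$ and $\kappa=g^2E\varphi_g^2/c_n+O(n^{-1})$. Thus Assumption 4 holds.

Equation (2.4) becomes $z=\psi(g(z))+O(n^{-1})$ on the disc, and Cauchy's formula gives the same accuracy for derivatives. We have $M(z)\beta=f_\beta(z)\beta$, where $f_\beta(z)=\{z+1-\nu(g(z))\}^{-1}$. Up to errors $O(n^{-1})$,
$$\dot f_\beta=-f_\beta^2/\alpha(g(z)),\qquad \tau^*=g(z)g(z')/c_n .$$
By (2.2) and (5.1), $\Lambda$ has covariance $K(g(z),g(z'))+O(n^{-1})$. Its mean is $O(n^{-1/2})$, because
$$E(\varepsilon\mid\beta^\intercal x,\varsigma)=n^{-1/2}f_\beta(z)\{(\beta^\intercal x)^2-1\}.$$
The result follows from Theorem 2.4 and the chain rule. ∎

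**Proof of Corollary 2.6.** Let $S=\beta^\intercal x$, $\mathsf H(Z)=Z^3-3Z$ and $F(s)=E[h(s,\varsigma)/\{1-gh(s,\varsigma)\}]$. In this proof, $x^{(j)}$ denotes the $j$th coordinate of $x$. Suppose that $\Phi$ and its first four derivatives are continuous and $O(1+s^2)$. Then
$$E\Phi(S)=E\Phi(Z)+\frac{b_3}{6\sqrt n}E\{\Phi(Z)\mathsf H(Z)\}+o(n^{-1/2}),\tag{5.2}$$
$$E[\Phi(S)\{(x^{(j)})^2-1\}]=\mu_3\beta_jE\Phi'(S)+O(n^{-1}),\tag{5.3}$$
$$E\{F(S)x^{(i)}x^{(j)}\}=\beta_i\beta_jEF''(S)+O(n^{-3/2}),\qquad i\ne j.\tag{5.4}$$

For (5.2), replace the coordinates by Gaussian ones in turn. The $j$th replacement contributes $\mu_3\beta_j^3\{E\Phi'''(Z)+o(1)\}/6+O(\beta_j^4)$, uniformly in $j$. Gaussian integration by parts then gives the formula. Equation (5.3) is Taylor's formula in $\beta_jx^{(j)}$. The sixth moment bounds the remainders in both cases.

For (5.4), centering lets us replace $F(S)$ by its mixed difference in $x^{(i)}$ and $x^{(j)}$. This difference is $\beta_i\beta_jx^{(i)}x^{(j)}$ times an average of $F''$, and $F''$ is Lipschitz.

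It follows that
$$R_g=EF(S)\,I+EF''(S)\,\beta\beta^\intercal+A,\qquad \|A\|=O(n^{-1/2}),\qquad \frac{\operatorname{tr}A}{\sqrt n}=b_1E(Z\varphi_g)+o(1),$$
where $EF''(S)=c_n/g+o(1)$. Hence the top eigenvalue $\theta$ of $R_g$ is simple and separated, with $\|u-\beta\|=O(n^{-1/2})$ and $\theta=E\{F(S)S^2\}+O(n^{-1})$. By (5.2),
$$\sqrt n\{\theta-\nu(g)\}=\frac{b_3}6E\{\varphi_gZ^2\mathsf H(Z)\}+o(1).\tag{5.5}$$

The matrix $M$ differs from $[\{\theta-EF(S)\}I-A]^{-1}$ by a bounded matrix of rank at most two. Expanding the trace and using (5.2), we find $\|M-(g/c_n)I\|_F=O(1)$ and
$$d=\frac{g^2}{c_n}\Big[\frac{b_1}{c_n}E(Z\varphi_g)-\frac{b_3}6E\{\varphi_g(Z^2-1)\mathsf H(Z)\}\Big]+o(1).\tag{5.6}$$
By the ordinary CLT and uniform integrability, $\tau$, $\kappa$, $\rho_{uu}$, $\alpha$ and $\sigma^2$ differ by $o(1)$ from their Gaussian values. So Assumption 4 holds, and $\sigma^2=K(g,g)+o(1)$.

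By Lemma 3.1, $\varepsilon=(g/c_n)(\|x\|^2-p)/\sqrt n$ up to $o(1)$ in $L^2$. Equations (5.1) and (5.3) then give
$$\alpha E(\phi^2\varepsilon\chi_{uu})=\frac{gb_1}{c_n}E(Z\varphi_g\mathcal I_g)+o(1).\tag{5.7}$$
Finally, (5.1) gives $\alpha\rho_{uu}/(1-\kappa)=(1-\alpha)c_n/g^2+o(1)$. Adding (5.5), this multiple of (5.6), and (5.7) gives $\mu$. Theorem 2.2 completes the proof. ∎

## 6. Appendix

Throughout this section $\Gamma=I$.

### 6.1 Proof of Lemma 3.1

We may take $A$ real and symmetric. Write $q=y+z$, where $y_j$ is the centered version of $q_jI(|q_j|\le t)$. The Hanson–Wright inequality for independent bounded variables (Rudelson and Vershynin, 2013) gives
$$E|y^\intercal Ay-Ey^\intercal Ay|^4\le C_t .$$
The difference between this centered form and $q^\intercal Aq-\operatorname{tr}A$ is the centered version of $\sum_{i,j}A_{ij}(q_iq_j-y_iy_j)$. Its terms are uncorrelated for distinct unordered pairs $\{i,j\}$, so its variance is at most $C\sup_j(Ez_j^4)^{1/2}$. This tends to zero as $t\to\infty$, uniformly in $n$, which proves uniform integrability.

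Taking $A=aa^\intercal$ gives the claim for linear forms. The first bound in (3.1) is the truncated form of Chebyshev's inequality. The second follows by duality from $|E\{F(x^\intercal Ax-\operatorname{tr}A)\}|\le C\|A\|_F$. ∎

### 6.2 Proof of Lemma 3.2

Let $P=R_g+\epsilon I$ and $\Phi_i(A)=n^{-1}\operatorname{tr}A^i$ for $i=1,2$. In this proof, put
$$G_k=(A_0+kP/n-D_k)^{-1},\qquad H_k=(A_0+kP/n-D_{k-1})^{-1},$$
and $v_k=x_k^\intercal H_k^2x_k/n$. Fix a large constant $L$. Step $k$ is called

- *active* if all earlier steps were successful;
- *good* if it is active and $x_k^\intercal H_kx_k/n\le g$;
- *successful* if it is good, $\Phi_1(G_k)\le g-\delta/2$ and $\Phi_2(G_k)\le L$.

We show that $G_k\succ0$ at good steps, and that all steps are successful with probability close to one.

At an active step, $G_{k-1}\succ0$ by induction, and $\|G_{k-1}\|\le\sqrt{Ln}$. Since $\|P\|/n=O(n^{-1})$, the matrix $H_k$ lies between the multiples $1\pm o(1)$ of $G_{k-1}$. Thus $\Phi_1(H_k)\le g-\delta/3$ and $\Phi_2(H_k)\le2\Phi_2(G_{k-1})\le2L$. By (3.1), the probability that some active step is not good tends to zero.

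Convexity of the inverse gives $G_{k-1}\succeq H_k+n^{-1}H_kPH_k$. The function $y\mapsto w/(1-yw)$ is increasing on $[0,g]$, whatever the sign of $w$. At a good step, the Sherman–Morrison formula therefore gives
$$0\prec G_k\preceq H_k+n^{-1}\phi_kH_kx_kx_k^\intercal H_k.\tag{6.1}$$
Taking traces and summing, we find at every good step $k$ that
$$\Phi_1(G_k)+\frac\epsilon n\sum_{j\le k}\Phi_2(H_j)\le\Phi_1(G_0)+N_k,$$
where
$$N_k=\frac1n\sum_{j\le k}I(j\text{ active})\{\phi_jv_j-E_{j-1}(\phi_jv_j)\}.$$
Doob's inequality gives $E\max_kN_k^2\le CL^2/n$. So, outside an event of vanishing probability, every good step satisfies
$$\Phi_1(G_k)\le g-\frac\delta2,\qquad \frac1n\sum_{j\le k}\Phi_2(H_j)\le\frac g\epsilon .\tag{6.2}$$

It remains to control $\Phi_2$. At an active step, convexity gives
$$\Phi_2(G_{k-1})\ge\Phi_2(H_k)+2n^{-2}\operatorname{tr}H_k^3R_g .$$
The right side of (6.1) has conditional mean $\Phi_2$-value
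$$\Phi_2(H_k)+2n^{-2}\operatorname{tr}H_k^3R_g+n^{-1}E_{k-1}(\phi_k^2v_k^2).$$
Lemma 3.1 and $\|H_k^2\|_F\le\operatorname{tr}H_k^2$ give $E_{k-1}v_k^2\le C\Phi_2(H_k)^2$. Hence, with $C_1$ independent of $L$,
$$E_{k-1}\{I(k\text{ good})\Phi_2(G_k)\}\le\Phi_2(G_{k-1})\{1+C_1\Phi_2(H_k)/n\}.$$
It follows that
$$I(k\text{ good})\,\Phi_2(G_k)\prod_{j\le k}\{1+C_1\Phi_2(H_j)/n\}^{-1}$$
is a nonnegative supermartingale starting from $\Phi_2(G_0)\le C$. If (6.2) holds and $\Phi_2(G_k)>L$ at a good step, this process exceeds $Le^{-C_1g/\epsilon}$. By the maximal inequality, that has probability at most $Ce^{C_1g/\epsilon}/L$. Letting $n\to\infty$ and then $L\to\infty$ proves the lemma. ∎

### 6.3 Proof of Lemma 3.3

First let $\xi$ and $B$ be deterministic, with $\|\xi\|\le C$, $\|\xi\|_4\to0$, $\|B\|\le Cn^{-1/2}$ and $\sum_iB_{ii}^2\to0$. We claim that
$$\xi^\intercal q+q^\intercal Bq-\operatorname{tr}B\simeq N(0,\|\xi\|^2+2\|B\|_F^2).\tag{6.3}$$

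The diagonal part of the quadratic form is negligible in $L^2$. Let $B_-$ be the strictly lower triangular part of $B$. Dyadic subdivision writes it as a sum of $\lceil\log_2p\rceil$ matrices, each made of submatrices of $B$ in disjoint rows and columns. Hence $\|B_-\|\le\lceil\log_2p\rceil\|B\|\to0$.

The remaining expression is the martingale $\sum_jq_j(\xi+2B_-q)_j$. Its conditional variance is $\|\xi+2B_-q\|^2$, which equals $\|\xi\|^2+2\|B\|_F^2+o_P(1)$ because
$$E(\xi^\intercal B_-q)^2\le C\|B_-\|^2,\qquad \operatorname{Var}\|B_-q\|^2\le C\|B_-\|^2\|B_-\|_F^2 .$$
The fourth moments of its increments sum to at most $C(\|\xi\|_4^4+p\|B\|^4)\to0$. The martingale CLT proves (6.3).

Now fix real numbers $t_0,\dots,t_L$, and put
$$\mathcal L_\Omega=\sum_{l\ge1}t_l\xi_l^\intercal x+t_0(x^\intercal Bx-\operatorname{tr}B),\qquad h_\Omega=e^{i\mathcal L_\Omega}-E_xe^{i\mathcal L_\Omega}.$$
Regard $h_\Omega$ as an element of $L^2$ of the law of $(x,w)$. Apply (6.3) to $\mathcal L_\Omega$, $\mathcal L_{\tilde\Omega}$ and $\mathcal L_\Omega-\mathcal L_{\tilde\Omega}$. By hypothesis, the third variance is asymptotically the sum of the first two. Hence $\langle h_\Omega,h_{\tilde\Omega}\rangle\to0$ in probability, and also in $L^2$ by boundedness.

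The positive operator $\mathcal K=E(h_\Omega\otimes h_\Omega)$ has squared Hilbert–Schmidt norm $E|\langle h_\Omega,h_{\tilde\Omega}\rangle|^2$. For $f=e^{-is^\intercal F}$, it follows that
$$E|\langle f,h_\Omega\rangle|^2=\langle f,\mathcal Kf\rangle\le\|\mathcal K\|_{\rm HS}\to0 .$$
Thus the conditional joint characteristic function factorizes asymptotically, and (6.3) identifies the Gaussian factor. Every subsequence has a further subsequence along which this holds almost surely at all rational arguments. Tightness and Lévy's continuity theorem finish the proof. ∎
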